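\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\allowdisplaybreaks
\numberwithin{equation}{section}

\title[Dissipative Semigeostrophic Equation]{Global Regularity for the
Semigeostrophic Equation with Supercritical Dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the two-dimensional semigeostrophic equation in dual
variables, with dissipation of order $\gamma\geq(\sqrt5-1)/2$, has a
global smooth solution for every smooth positive periodic initial
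density. For large data the orders $\gamma<1$ are supercritical. The
proof combines a lower bound on the lifetime of thin sections of the
Monge--Amp\`ere potential with an entropy estimate for stochastic
trajectories.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This paper is concerned with the semigeostrophic equation in dual
variables, with a fractional dissipative term:
\begin{equation}\label{sg}
\rho_t+U\cdot\nabla\rho+\kappa\Lambda^\gamma\rho=0,\qquad
U=J(x-\nabla\varphi),\qquad \det D^2\varphi=\rho,\qquad
\rho(\cdot,0)=\rho_0.
\end{equation}
The unknown $\rho$ is a positive function with mean one on
$\T^2=\R^2/\Z^2$. The potential $\varphi(\cdot,t)$ is convex on $\R^2$,
and $\varphi-|x|^2/2$ is periodic with mean zero. Further,
$J(a_1,a_2)=(-a_2,a_1)$, $\Lambda=(-\Delta)^{1/2}$ and $\kappa>0$. For
$\kappa=0$ this is a classical model of large scale atmospheric flow
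and frontogenesis (see Hoskins \cite{H} and Cullen \cite{Cu}). The
density $\rho$ is the reciprocal of the potential vorticity, and
$\nabla\varphi$ maps geostrophic coordinates to physical ones. A front
appears when this map degenerates.

For the inviscid equation, global weak solutions were constructed by
Benamou and Brenier \cite{BB} and, in physical variables, by Ambrosio,
Colombo, De Philippis and Figalli \cite{ACDF}. Loeper \cite{Lo}
obtained classical solutions for a short time. Whether smooth solutions
are global is a well-known open problem. As for the surface
quasi-geostrophic (SQG) equation, one can ask how much dissipation
rules out singularities. For SQG, dissipation of order one is enough
\cite{KNV,CVa}, and the methods used there stop at that order.

The same barrier appears in \eqref{sg}. The maximum principle preserves
the bounds $m\le\rho\le M$, and then $U\in C^b$ for some $b=b(m,M)>0$ by
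a theorem of Caffarelli \cite{C2}. A divergence free drift in $C^b$ can
be handled when $\gamma\ge1-b$ \cite{CW,S}, while for smaller $\gamma$
it can destroy any modulus of continuity \cite{SVZ}. The examples of
X.-J.~Wang \cite{XW1} show that $b\to0$ as $M/m\to\infty$. Thus every
$\gamma<1$ is supercritical for large data, and we know of no global
regularity result for arbitrary data in this range. Our purpose is to
show that the convexity of $\varphi$ allows one to cross the barrier by
an amount that does not depend on the data.

\begin{theorem}\label{main}
Let $\kappa>0$ and
\[ \frac{\sqrt5-1}{2}\le\gamma<2. \]
For every positive $\rho_0\in C^\infty(\T^2)$ with mean one, the
equation \eqref{sg} has a unique global smooth solution. The matrices
$D^2\varphi$ and $(D^2\varphi)^{-1}$ are bounded uniformly in $x$ and
$t\geq0$.
\end{theorem}

\noindent{\it Remarks.} 1. We do not claim that the exponent
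$(\sqrt5-1)/2\approx0.618$ is sharp. Smaller $\gamma$ with large data,
and the inviscid problem, are not settled here. For any $\gamma>0$ the
conclusion does hold if $\|\rho_0-1\|_{L^\infty}\le\varepsilon(\gamma)$.
This case is subcritical, and is noted in the proof of
Theorem~\ref{holder}.

\noindent 2. The mechanism is as follows. Where $U$ is rough, the
sections of $\varphi$ are long and thin, and the flow in them is nearly
a monotone shear. We prove that a section of length $\ell$ and width
$w$ keeps its shape for a time $\tau\sim\ell^{1-\gamma}w^\gamma$. During
this time two nearby particles driven by the same noise typically
separate by less than $\tau^{1+\gamma}$, whereas the dissipation smooths
on the scale $\tau^{1/\gamma}$. This leads to the condition
$\gamma(1+\gamma)\ge1$.

\noindent 3. We use the estimates of Le \cite{Le} for the linearized
Monge--Amp\`ere equation. Lemma~\ref{thin} is closely related to the
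gradient estimate of L.~Wang and Zhou \cite{WZ}. Like that work and
\cite{LW}, it relies on the partial Legendre transform. We need a bound
in terms of the width of a section rather than its diameter, and prove
it by a degree argument. The use of entropy in Lemma~\ref{occ} goes back
to Nash \cite{N}, and \eqref{lower} below is a variant of the nonlinear
lower bounds of Constantin and Vicol \cite{CVi}.

\section{The Proof}\label{proofs}

Until the last paragraphs, $\rho$ is a smooth solution of \eqref{sg} on
$[0,T)$, and $0<m\le\rho_0\le M$. Then $m\le\rho\le M$ at all times. The
constants $c,C$ depend only on $m,M,\gamma,\kappa$, and $A\sim B$ means
$cB\le A\le CB$. The potential $\varphi$ is uniquely determined by
$\rho$, it is smooth, and $|U|\le1$ (see \cite[Section 2]{ACDF}). Also
$\dv U=0$.

We begin with the facts about the Monge--Amp\`ere equation that will be
needed; see \cite{C2} and \cite[Chapter 4]{F}. The section of $\varphi$
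with center $x$ and height $h$ is
\[ S(x,h)=\{y:\ \varphi(y)<\varphi(x)+\nabla\varphi(x)\cdot(y-x)+h\}. \]
For each section there is an ellipse $\cE=AB_1$, $\det A>0$, with
semi-axes $\ell\ge w$, such that
\[ x+\cE\subset S(x,h)\subset x+C\cE,\qquad \det A=\ell w\sim h. \]
We call $\ell$ and $w$ the length and the width of the section. By
convexity, they change by bounded factors when $h$ is doubled. To
\emph{normalize} the section is to replace $\varphi$ by
\[ \varphi_*(z)=h^{-1}\bigl(\varphi(x+Az)-\varphi(x)
-\nabla\varphi(x)\cdot Az\bigr). \]
Then $\det D^2\varphi_*\sim1$, and the sets $S_\sigma=\{\varphi_*<\sigma\}$
satisfy $B_1\subset S_1\subset B_C$. There is $b=b(m,M)\in(0,1)$ such
that for $z,z'\in S_2$,
\begin{equation}\label{caff}
\begin{gathered}
|\nabla\varphi_*(z)-\nabla\varphi_*(z')|\le C|z-z'|^b,\\
(\nabla\varphi_*(z)-\nabla\varphi_*(z'))\cdot(z-z')\ge c|z-z'|^{1/b}.
\end{gathered}
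\end{equation}
Since $|\nabla\varphi-x|\le1$, we have
$B_c(x)\subset S(x,1)\subset B_C(x)$. Hence \eqref{caff} gives
\begin{equation}\label{length}
\|U\|_{C^b}\le C,\qquad\text{and}\qquad
\ell\le Ch^b\quad\text{for }h\le1.
\end{equation}

Let $\Phi$ be the cofactor matrix of $D^2\varphi$, and let
$Lu=\Phi^{ij}u_{ij}=\dv(\Phi\nabla u)$. We use two estimates of Le
\cite{Le} (see also \cite{LW}). If the potential is normalized and
$Lu=\dv F$ in $S_1$, then
\begin{equation}\label{le1}
\|u\|_{L^\infty(S_{1/2})}\le
C\bigl(\|u\|_{L^2(S_1)}+\|F\|_{L^\infty(S_1)}\bigr).
\end{equation}
If moreover $u=0$ on $\partial S_1$, then
$\|u\|_{L^\infty(S_1)}\le C\|F\|_{L^\infty(S_1)}$. Normalization
multiplies $L$ by $(\det A)^2/h\sim h$. So in a general section
$S=S(x,h)$ the second estimate reads
\begin{equation}\label{le2}
Lu=\dv F\text{ in }S,\quad u|_{\partial S}=0\qquad\Longrightarrow\qquad
\|u\|_{L^\infty(S)}\le Ch\|A^{-1}F\|_{L^\infty(S)}.
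\end{equation}

The first lemma says that a solution of the homogeneous equation is
affine on a section up to an error comparable to its width, however
long the section may be.

\begin{lemma}\label{thin}
Let $\varphi$ be normalized, and let $Lg=0$ and $|g|\le1$ in $S_1$. Then
for $0<h\le1$,
\[ \inf_{a\in\R^2}\ \osc_{z\in S_h}\,\bigl(g(z)-a\cdot z\bigr)
\le C\dist(0,\partial S_h). \]
\end{lemma}

\begin{proof}
We may assume that $h\le1/8$. For any solution $g$ the field
$J\Phi\nabla g=D^2\varphi\,J\nabla g$ is curl free, so it is the gradient
of a function $g^*$. Put $W[g]=(g,g^*)$.

Consider the coordinates $(p,q)=\Pi(z)=(\partial_1\varphi(z),z_2)$. The
Jacobian of $\Pi$ is $\partial_{11}\varphi>0$, and by \eqref{caff}
\[ c|z-z'|^{1/b}\le|\Pi(z)-\Pi(z')|\le C|z-z'|^b\qquad\text{in }S_2. \]
In these coordinates the definition of $g^*$ becomes
\[ g^*_p=-g_q,\qquad g^*_q=(\det D^2\varphi)\,g_p. \]
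Thus $g$ and $g^*$ solve uniformly elliptic equations in divergence
form, and $W[g]\circ\Pi^{-1}$ is quasiregular with distortion at most
$C$. The connected set $\Pi(\overline S_{1/2})$ can be covered by at most
$C$ discs of radius $c$, centered in this set, whose doubles lie in
$\Pi(S_1)$. This has two consequences.

First, we apply in each disc the Caccioppoli inequality to $g$, and
then the Poincar\'e inequality and the local maximum estimate to $g^*$.
This gives
\begin{equation}\label{conj}
\osc_{S_{1/2}}W[g]\le C\sup_{S_1}|g|.
\end{equation}
Second,
\begin{equation}\label{qs}
W[g]\text{ injective on }S_{2h}\quad\Longrightarrow\quad
\osc_{S_h}g\le C\,|W[g](z)-W[g](0)|\ \text{ for all }z\in\partial S_h.
\end{equation}
Indeed, normalizing $S_{2h}$ multiplies $g^*$ by a constant comparable
to one, so it suffices to check \eqref{qs} for $2h=1$. A quasiconformal
map is quasisymmetric on every disc whose double lies in its domain
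\cite[Section 3.6]{AIM}. By chaining, the diameter of $W[g](S_{1/2})$ is
therefore at most $C$ times that of the image of a disc of small fixed
radius centered at $\Pi(0)$. This image contains a disc of comparable
diameter centered at $W[g](0)$, and by injectivity it does not contain
$W[g](z)$. This proves \eqref{qs}.

The linear functions $l_a(z)=a\cdot z$ are solutions, with
$W[l_a]=(a\cdot z,Ja\cdot\nabla\varphi(z))$. For $z\ne z'$ the linear map
\begin{equation}\label{lin}
a\mapsto W[l_a](z')-W[l_a](z)
\end{equation}
has determinant
$-(\nabla\varphi(z')-\nabla\varphi(z))\cdot(z'-z)\neq0$. In particular,
$W[l_a]$ is injective for $a\ne0$.

We claim that $W[g-l_a]$ is injective on $S_{1/4}$ whenever $|a|\ge C_0$,
for a suitable constant $C_0$. Fix $z\in S_{1/4}$. For
$z'\in\partial S_{1/2}$ we have $|z-z'|\ge c$, so the vector in
\eqref{lin} has length at least $c|a|$ by \eqref{caff}. In view of
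\eqref{conj}, for $|a|\ge C_0$ the winding number of
$W[g-l_a]-W[g-l_a](z)$ along $\partial S_{1/2}$ equals that of
$W[l_{-a}]-W[l_{-a}](z)$, which is one. Every zero of a nonconstant
quasiregular map has positive index \cite[Section 5.5]{AIM}. Hence $z$
is the only zero, and the claim follows.

Now let $z$ be a point of $\partial S_h$ nearest to the origin. Since
\eqref{lin} is invertible, there is $a_0$ with
$W[g-l_{a_0}](z)=W[g-l_{a_0}](0)$. By the claim, $|a_0|<C_0$. Put
\[ a=a_0+2C_0\frac{\nabla\varphi(z)}{|\nabla\varphi(z)|}. \]
Then $|a|\ge C_0$, so $W[g-l_a]$ is injective on $S_{2h}$. Since
$\nabla\varphi(0)=0$ and $J(a-a_0)\cdot\nabla\varphi(z)=0$, we have
\[ |W[g-l_a](z)-W[g-l_a](0)|=|(a-a_0)\cdot z|\le2C_0|z|. \]
It remains to apply \eqref{qs} to $g-l_a$.
\end{proof}

We now follow a section in time. Fix $x_0\in\R^2$ and $t_0\in[0,T)$. Let
$X'(t)=U(X(t),t)$, $X(t_0)=x_0$, and let $R(t)=e^{(t-t_0)J}$. In the
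frame that moves with $X$ and rotates with $R$, the potential minus its
tangent plane is
\[ \psi(z,t)=\varphi(X+Rz,t)-\varphi(X,t)-\nabla\varphi(X,t)\cdot Rz\ge0. \]

\begin{lemma}\label{life}
Let $0<\gamma<1$ and $h\le1/4$. Let $\cE$ be the ellipse of the section
$S(x_0,h)$ at time $t_0$, with semi-axes $\ell\ge w$. There is
$c_0=c_0(m,M,\gamma,\kappa)>0$ such that $\psi(\cdot,t)\le3h$ on $\cE$ for
all $t\in[0,T)$ with
\[ |t-t_0|\le c_0\,\ell^{1-\gamma}w^\gamma. \]
\end{lemma}

\begin{proof}
We first work at a fixed time $t$. The field
$G=\nabla\Lambda^{\gamma-2}(\rho-1)$ satisfies $\dv G=-\Lambda^\gamma\rho$
and $\|G\|_{C^{1-\gamma}}\le C$. The function $\varphi_t$ is periodic, has
mean zero, and solves $L\varphi_t=\dv(\kappa G-\rho U)$. Note that
$\int_{\T^2}|\Phi^{-1}|\le m^{-1}\int_{\T^2}\Delta\varphi=2/m$. Testing
the equation with $\varphi_t$ gives
$\int_{\T^2}\Phi\nabla\varphi_t\cdot\nabla\varphi_t\le C$, and so
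$\|\varphi_t\|_{L^2}\le C\|\nabla\varphi_t\|_{L^1}\le C$. By \eqref{le1},
$|\varphi_t|\le C$. Therefore the function
\[ v(y)=\varphi_t(y)+\bigl(U(X)+J(y-X)\bigr)\cdot
\bigl(\nabla\varphi(y)-\nabla\varphi(X)\bigr) \]
is bounded by $C$ on $S(X,1)$. Up to an affine function, $v(X+Rz)$ is
the time derivative of $\psi(z,t)$. Hence
\begin{equation}\label{second}
\partial_t\bigl(\psi(z,t)+\psi(-z,t)\bigr)=v(X+Rz)+v(X-Rz)-2v(X).
\end{equation}
Differentiating the identity $\det D^2\psi(z,t)=\rho(X+Rz,t)$ in time and
using \eqref{sg}, we also get
\begin{equation}\label{veq}
Lv=\dv\bigl(\rho J(\nabla\varphi-\nabla\varphi(X))\bigr)+\kappa\dv G.
\end{equation}

For $k\ge0$ let $h_k=2^{-k}$ and $\Sigma_k=S(X,h_k)$, with the
corresponding $A_k,\ell_k,w_k$. Let $v_k$ solve $Lv_k=0$ in $\Sigma_k$,
with $v_k=v$ on $\partial\Sigma_k$. We estimate $v-v_k$ by \eqref{le2}.
If $\varphi_*$ is the potential obtained by normalizing $\Sigma_k$, then
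\[ A_k^{-1}J(\nabla\varphi-\nabla\varphi(X))
=\frac{h_k}{\det A_k}\,J\nabla\varphi_*, \]
which is bounded. For the last term in \eqref{veq}, let $G_k$ be the
mollification of $G$ on the scale $w_k$. Then
$|G-G_k|\le Cw_k^{1-\gamma}$ and $|\dv G_k|\le Cw_k^{-\gamma}$. Integrating
$\dv G_k$ in the direction of the short axis, we write it in $\Sigma_k$
as the divergence of a field bounded by $Cw_k^{1-\gamma}$. Since
$|A_k^{-1}|=w_k^{-1}$, we conclude that
\begin{equation}\label{vk}
\|v-v_k\|_{L^\infty(\Sigma_k)}\le Ch_k(1+w_k^{-\gamma})
\le C\ell_kw_k^{1-\gamma}.
\end{equation}

Put $g_0=v_0$ and $g_k=v_k-v_{k-1}$ for $k\geq1$. Then $Lg_k=0$ and
$|g_k|\le C\ell_kw_k^{1-\gamma}$ in $\Sigma_k$, and
\[ v=g_0+\dots+g_n+(v-v_n)\qquad\text{in }\Sigma_n. \]
Let $k\le n$. After $\Sigma_k$ is normalized, the distance from the center
to the boundary of $\Sigma_n$ is at most
\[ C\min\Bigl(\frac{\ell_n}{\ell_k},\frac{w_n}{w_k}\Bigr)\le
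C\Bigl(\frac{\ell_n}{\ell_k}\Bigr)^{\gamma}
\Bigl(\frac{w_n}{w_k}\Bigr)^{1-\gamma}. \]
To see this, move from $X$ along the long axis of $\Sigma_k$ for the first
bound, and along the short axis of $\Sigma_n$ for the second. By
Lemma~\ref{thin}, \eqref{vk} and \eqref{length},
\begin{equation}\label{aff}
\inf_a\ \osc_{y\in\Sigma_n}\,\bigl(v(y)-a\cdot y\bigr)\le
C\ell_n^\gamma w_n^{1-\gamma}\sum_{k=0}^n\ell_k^{1-\gamma}
\le C\ell_n^\gamma w_n^{1-\gamma}.
\end{equation}

Finally, let $H(t)=\max_{z\in\overline\cE}\,(\psi(z,t)+\psi(-z,t))$, so that
$H(t_0)\le2h$. Choose $n\geq0$ with $3h\le h_n<6h$. As long as $H(t)<3h$,
the convex set $\Sigma_n$ at time $t$ contains $X+R\cE$ and has comparable
area. It is thus contained in $X+CR\cE$, whence $\ell_n\le C\ell$ and
$w_n\le Cw$. By \eqref{second} and \eqref{aff}, $H$ changes at a rate at
most
\[ C\ell^\gamma w^{1-\gamma}\le \frac{Ch}{\ell^{1-\gamma}w^\gamma}. \]
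The lemma follows.
\end{proof}

To make use of the dissipation, we run two particles backward from time
$t_0$. Let $Z_s$ be the rotationally symmetric stable process with
generator $-\kappa\Lambda^\gamma$ (see \cite{Ap} for the basic facts used
below). Given $0<\delta<1/4$, take a smooth probability density $f_0$
supported in $B_{2\delta}(x_0)$, with $f_0\le C\delta^{-2}$ everywhere and
$f_0\ge c\delta^{-2}$ on $B_\delta(x_0)$. Let $Y_0,Y_0'$ have density $f_0$
and be independent of each other and of $Z$. For $0\le s\le t_0$ set
\begin{equation}\label{sde}
Y_s=Y_0-\int_0^sU(Y_r,t_0-r)\,dr+Z_s,
\end{equation}
and define $Y'_s$ in the same way, with the same $Z$. By It\^o's formula,
$\rho(Y_s,t_0-s)$ is a martingale. Applying the formula to $\rho^2$, we
obtain
\begin{equation}\label{budget}
\E\int_0^{t_0}\Gamma(Y_s,t_0-s)\,ds\le C,\qquad
\Gamma(y,t)=\int_{\R^2}\frac{|\rho(x,t)-\rho(y,t)|^2}{|x-y|^{2+\gamma}}\,dx.
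\end{equation}
The same statements hold for $Y'$.

The next lemma bounds the time that a particle can spend in a thin
layer. It uses no property of the drift other than incompressibility.

\begin{lemma}\label{occ}
Let $0<\gamma<1$ and $\tau\le\min(1,t_0)$, and let $Q\ge0$ be measurable on
$\R^2\times[0,\tau]$. Suppose that for each $s$ the function $Q(\cdot,s)$
is supported in a disc of radius one, and that its $L^{1/\gamma}$ norm on
every line in some direction $e(s)$ is at most $N$. Then
\[ \E\int_0^\tau Q(Y_s,s)\,ds\le CN\log(1/\delta). \]
\end{lemma}

\begin{proof}
Let $f(\cdot,s)$ be the density of $Y_s$ modulo $\Z^2$. It is a smooth
solution of
\[ f_s=U(\cdot,t_0-s)\cdot\nabla f-\kappa\Lambda^\gamma f. \]
Put $u=\sqrt{1+f}$. Since $\dv U=0$ and
$(p-q)(\log p-\log q)\ge4(\sqrt p-\sqrt q)^2$ for $p,q>0$, we have
\[ \frac{d}{ds}\int_{\T^2}(1+f)\log(1+f)\le
-4\kappa\|\Lambda^{\gamma/2}u\|_{L^2(\T^2)}^2. \]
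The integral on the left is nonnegative, and at $s=0$ it is at most
$C\log(1/\delta)$. Also $\|u\|_{L^2}^2=2$. Hence
\begin{equation}\label{entropy}
\int_0^\tau\|u\|^2_{H^{\gamma/2}(\T^2)}\,ds\le C\log(1/\delta).
\end{equation}
Let $\chi$ be a standard cutoff equal to one on the unit disc that contains
the support of $Q(\cdot,s)$. On each line in the direction $e(s)$, use
H\"older's inequality and the embedding
$H^{\gamma/2}(\R)\subset L^{2/(1-\gamma)}(\R)$. Integrating over these lines
and applying Plancherel's theorem, we get
\[ \E\,Q(Y_s,s)\le\int_{\R^2}Q\,(\chi u)^2\le
CN\|\chi u\|^2_{H^{\gamma/2}(\R^2)}\le CN\|u\|^2_{H^{\gamma/2}(\T^2)}. \]
Together with \eqref{entropy}, this proves the lemma.
\end{proof}

We can now estimate the separation of the two particles.

\begin{lemma}\label{sep}
Let $1/2\le\gamma<1$. There are $\sigma,\tau_0>0$, depending only on
$m,M,\gamma,\kappa$, with the following property. If
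$0<\tau\le\min(\tau_0,t_0)$ and $\delta=\tau^3$, then there is an event
$\Omega$ such that
\[ \Prob(\Omega^c)\le C\tau^\sigma,\qquad
\E\Bigl[1_\Omega\sup_{s\le\tau}|Y_s-Y'_s|\Bigr]\le C\tau^{1+\gamma+\sigma}. \]
\end{lemma}

\begin{proof}
For the section $S(x_0,h)$ at time $t_0$, the quantity
$\ell^{1-\gamma}w^\gamma$ is comparable to one when $h=1/4$. It changes by a
bounded factor when $h$ is halved, and it tends to zero with $h$. So for
small $\tau$ we can choose $h\le1/4$ with
\[ \tau\le c_0\ell^{1-\gamma}w^\gamma\le C\tau. \]
Since $w\le\ell\le C$, we get $w\le C\tau$ and $h\le C\tau$. Thus, by
\eqref{length},
\begin{equation}\label{sizes}
\ell\le C\tau^b,\qquad \tau w^{-\gamma}\sim\ell^{1-\gamma},\qquad
\tau^2\le\tau^{1/\gamma}\le w\le C\tau.
\end{equation}

Rotate the coordinates so that the long axis of $\cE$ is horizontal. By
Lemma~\ref{life}, $0\le\psi\le3h$ on $\cE\times[t_0-\tau,t_0]$. By
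convexity,
\begin{equation}\label{grad}
|\partial_1\psi|\le Cw,\qquad|\partial_2\psi|\le C\ell
\qquad\text{on }\tfrac12\cE\times[t_0-\tau,t_0].
\end{equation}
The position of the first particle in the moving frame is
$z_s=e^{sJ}(Y_s-X(t_0-s))$. It satisfies
\[ dz_s=J\nabla\psi(z_s,t_0-s)\,ds+d\widetilde Z_s,\qquad
\widetilde Z_s=\int_0^se^{rJ}\,dZ_r, \]
and the position $z'_s$ of the second particle satisfies the same
equation. By rotational symmetry, $\widetilde Z$ has the same law as $Z$.
Let
\[ \Omega=\Bigl\{\sup_{s\le\tau}|\widetilde Z_s|\le w/16\Bigr\}. \]
Then $\Prob(\Omega^c)\le C\tau w^{-\gamma}\le C\tau^{b(1-\gamma)}$. In the norm
whose unit ball is $\cE$, the drift
$J\nabla\psi=(-\partial_2\psi,\partial_1\psi)$ is bounded by $C$ on
$\frac12\cE$, and the initial points have norm at most
$2\delta/w\le2\tau$. Hence, for small $\tau$, both particles stay in
$\frac18\cE$ for $s\le\tau$ on the event $\Omega$. From now on we work on
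this event.

The noise cancels in the difference $\xi=z_s-z'_s$. By \eqref{grad} and
\eqref{sizes},
\[ |\xi_2|\le4\delta+Cw\tau\le\zeta:=C_1w\tau \]
for a suitable constant $C_1\ge1$. We may assume that $\zeta\le w/32$.

To control $\xi_1$, consider points $z,z'\in\frac18\cE$ with
$|z_2-z_2'|\le\zeta$. Convexity along vertical lines and the first bound in
\eqref{grad} give
\begin{align*}
\partial_2\psi(z')&\le
\frac{\psi(z_1',z_2+2\zeta)-\psi(z_1',z_2+\zeta)}{\zeta}\\
&\le\frac{\psi(z_1,z_2+2\zeta)-\psi(z_1,z_2+\zeta)}{\zeta}
+\frac{Cw|z_1-z_1'|}{\zeta}\\
&\le\partial_2\psi(z_1,z_2+2\zeta)+\frac{C|z_1-z_1'|}{\tau}.
\end{align*}
All the points used here lie in $\frac12\cE$. In the same way,
$\partial_2\psi(z')\ge\partial_2\psi(z_1,z_2-2\zeta)-C|z_1-z_1'|/\tau$. The
number $\partial_2\psi(z)$ lies between the two values
$\partial_2\psi(z_1,z_2\pm2\zeta)$. Therefore
\begin{equation}\label{xi1}
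\Bigl|\frac{d\xi_1}{ds}\Bigr|\le Q(z_s,s)+\frac C\tau|\xi_1|,
\end{equation}
where
\[ Q(z,s)=1_{\frac18\cE}(z)\,
\bigl(\partial_2\psi(z_1,z_2+2\zeta,t_0-s)
-\partial_2\psi(z_1,z_2-2\zeta,t_0-s)\bigr). \]
The function $\partial_2\psi$ is increasing in $z_2$ and bounded by $C\ell$.
So $0\le Q\le C\ell$ and $\int Q\,dz_2\le C\ell\zeta$. By \eqref{sizes}, on
every vertical line
\[ \|Q\|_{L^{1/\gamma}}\le C\ell\zeta^\gamma\le C\ell w^\gamma\tau^\gamma
\le C\ell^\gamma\tau^{1+\gamma}. \]
For each $s$ the map $Y_s\mapsto z_s$ is a deterministic rigid motion, so
Lemma~\ref{occ} applies. Using Gronwall's inequality in \eqref{xi1}, we
obtain
\begin{align*}
\E\Bigl[1_\Omega\sup_{s\le\tau}|\xi|\Bigr]
&\le\zeta+C\delta+C\,\E\int_0^\tau Q(z_s,s)\,ds\\
&\le C\tau^2+C\tau^{1+\gamma+b\gamma}\log(1/\tau).
\end{align*}
Since $|\xi|=|Y_s-Y_s'|$, the lemma holds with $\sigma=b(1-\gamma)/2$.
\end{proof}

These lemmas yield the a priori estimate on which Theorem~\ref{main}
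rests.

\begin{theorem}\label{holder}
Let $(\sqrt5-1)/2\le\gamma<2$. There is
$\alpha=\alpha(m,M,\gamma)\in(0,1)$ such that every smooth solution of
\eqref{sg} on $[0,T)$ with $m\le\rho_0\le M$ satisfies
\[ \sup_{0\le t<T}\|\rho(\cdot,t)\|_{C^\alpha}\le
C\bigl(1+\|\nabla\rho_0\|_{L^\infty}\bigr). \]
\end{theorem}

\begin{proof}
Fix $x_0,t_0$ and a small $\tau>0$. The radius $\delta\le\tau$ will be a
fixed power of $\tau$. Put
\[ D=\E\,|\rho(Y_0,t_0)-\rho(Y_0',t_0)|. \]
The mean oscillation of $\rho(\cdot,t_0)$ on $B_\delta(x_0)$ is at most
$CD$. By Campanato's characterization of H\"older spaces, it suffices to
bound $D$ by $C(1+\|\nabla\rho_0\|_{L^\infty})$ times a positive power of
$\tau$. The martingale property gives
\begin{equation}\label{mart}
D\le\E\,|\rho(Y_s,t_0-s)-\rho(Y'_s,t_0-s)|,\qquad0\le s\le t_0.
\end{equation}
If $t_0<\tau$, we take $s=t_0$. Since $|U|\le1$, we get
$D\le(4\delta+2\tau)\|\nabla\rho_0\|_{L^\infty}$, which is enough.

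Suppose that $t_0\ge\tau$. Averaging the inequality
\[ |\rho(y)-\rho(y')|^2\le2|\rho(x)-\rho(y)|^2+2|\rho(x)-\rho(y')|^2 \]
over $x\in B_{|y-y'|}(y)$, we find that at each time
\begin{equation}\label{lower}
|\rho(y)-\rho(y')|^2\le C|y-y'|^\gamma\bigl(\Gamma(y)+\Gamma(y')\bigr).
\end{equation}
Now average \eqref{mart} over $s\in[0,\tau]$, and use \eqref{lower}, the
Cauchy--Schwarz inequality and \eqref{budget}. For any event $\Omega$ we
obtain
\begin{equation}\label{final}
D\le M\,\Prob(\Omega^c)+C\Bigl(\frac1\tau\,
\E\Bigl[1_\Omega\sup_{s\le\tau}|Y_s-Y'_s|^\gamma\Bigr]\Bigr)^{1/2}.
\end{equation}

If $\gamma<1$, take $\delta=\tau^3$ and the event from Lemma~\ref{sep}. By
Jensen's inequality and the assumption $\gamma(1+\gamma)\ge1$,
\[ D\le C\tau^\sigma+C\tau^{(\gamma(1+\gamma+\sigma)-1)/2}
\le C\tau^{\gamma\sigma/2}. \]

The remaining case is subcritical. Suppose that $\|U\|_{C^\beta}\le C$ for
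some $\beta\in(0,1)$ with $\beta>1-\gamma$, and take
$\delta=\tau^{1/(1-\beta)}$. Then $|Y_s-Y'_s|\le C\delta$ for $s\le\tau$ by
\eqref{sde}. So \eqref{final}, with $\Omega$ the whole probability space,
gives $D\le C\tau^{(\gamma/(1-\beta)-1)/2}$, and the exponent is positive.
For $\gamma\ge1$ we may take $\beta=b$ by \eqref{length}. This completes the
proof. The last argument also justifies Remark 1, since by the $W^{2,p}$
estimates of \cite{C1} any $\beta<1$ is allowed once
$\|\rho_0-1\|_{L^\infty}$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We use the Schauder theory for the Monge--Amp\`ere equation (\cite{C1};
see \cite[Theorem 2.2]{ACDF} for the periodic version). If
$m\le\rho\le M$ and $k\ge0$, then a bound for $\rho$ in $C^{k,\alpha}$ gives a
bound for $U$ in $C^{k+1,\alpha}$, as well as positive upper and lower
bounds for $D^2\varphi$.

Local existence follows from a fixed point argument, as in \cite{Lo}.
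Let $\mathcal K$ be the closed convex set of continuous functions $\rho$ on
$\T^2\times[0,T_1]$ that at each time have mean one and satisfy
$m\le\rho\le M$ and $[\rho]_{C^\alpha}\le2[\rho_0]_{C^\alpha}$. The
corresponding velocities have a common Lipschitz constant $K$. Given
$\rho\in\mathcal K$, put $\widehat\rho(y,t_0)=\E\rho_0(Y_{t_0})$, where $Y$
solves \eqref{sde} with $Y_0=y$. For each path of $Z$, the map
$y\mapsto Y_{t_0}$ preserves area on $\T^2$ and is $e^{Kt_0}$-Lipschitz.
Hence $\widehat\rho\in\mathcal K$ if $e^{KT_1}\le2$. The functions
$\widehat\rho$ are equicontinuous in time by the Markov property. The map
$\rho\mapsto\widehat\rho$ is continuous in the uniform norm, because
$\rho\mapsto U$ is, by compactness and the uniqueness of $\varphi$.
Schauder's theorem provides a fixed point.

If $U$ is bounded in $C^{k,\alpha}$ with $k\ge1$, then the maps
$y\mapsto Y_{t_0}$ have derivatives bounded in $C^{k-1,\alpha}$, uniformly in
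$Z$. So $\rho$ is bounded in $C^{k,\alpha}$, and then $U$ is bounded in
$C^{k+1,\alpha}$. The fixed point is therefore smooth in space. It solves
\eqref{sg}, and hence is smooth in time too. The time $T_1$ depends only on
$m,M,\alpha$ and $[\rho_0]_{C^\alpha}$. By Theorem~\ref{holder}, the solution
can thus be continued for all time, with uniform bounds on $D^2\varphi$ and
its inverse.

Finally, let $\rho_1,\rho_2$ be two smooth solutions with the same data.
Then
\[ \rho_1-\rho_2=\tfrac12\dv\bigl((\Phi_1+\Phi_2)
\nabla(\varphi_1-\varphi_2)\bigr). \]
This equation is uniformly elliptic, so $\|U_1-U_2\|_{L^2}$ is bounded by a
constant times $\|\rho_1-\rho_2\|_{L^2}$. On the other hand,
\[ \frac12\frac d{dt}\|\rho_1-\rho_2\|_{L^2}^2\le
\|\nabla\rho_2\|_{L^\infty}\|U_1-U_2\|_{L^2}\|\rho_1-\rho_2\|_{L^2}. \]
Gronwall's inequality gives $\rho_1=\rho_2$.
\end{proof}

\begin{thebibliography}{99}

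\bibitem{ACDF} L.~Ambrosio, M.~Colombo, G.~De Philippis and A.~Figalli,
\emph{Existence of Eulerian solutions to the semigeostrophic equations in
physical space: the 2-dimensional periodic case}, Comm. Partial
Differential Equations {\bf 37} (2012), 2209--2227.

\bibitem{Ap} D.~Applebaum, \emph{L\'evy Processes and Stochastic Calculus},
2nd ed., Cambridge University Press, 2009.

\bibitem{AIM} K.~Astala, T.~Iwaniec and G.~Martin, \emph{Elliptic Partial
Differential Equations and Quasiconformal Mappings in the Plane},
Princeton University Press, 2009.

\bibitem{BB} J.-D.~Benamou and Y.~Brenier, \emph{Weak existence for the
semigeostrophic equations formulated as a coupled Monge--Amp\`ere/transport
problem}, SIAM J. Appl. Math. {\bf 58} (1998), 1450--1461.

\bibitem{C1} L.~Caffarelli, \emph{Interior $W^{2,p}$ estimates for
solutions of the Monge--Amp\`ere equation}, Ann. of Math. {\bf 131} (1990),
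135--150.

\bibitem{C2} L.~Caffarelli, \emph{Some regularity properties of solutions
of Monge--Amp\`ere equation}, Comm. Pure Appl. Math. {\bf 44} (1991),
965--969.

\bibitem{CVa} L.~Caffarelli and A.~Vasseur, \emph{Drift diffusion equations
with fractional diffusion and the quasi-geostrophic equation}, Ann. of
Math. {\bf 171} (2010), 1903--1930.

\bibitem{CVi} P.~Constantin and V.~Vicol, \emph{Nonlinear maximum
principles for dissipative linear nonlocal operators and applications},
Geom. Funct. Anal. {\bf 22} (2012), 1289--1321.

\bibitem{CW} P.~Constantin and J.~Wu, \emph{H\"older continuity of solutions
of supercritical dissipative hydrodynamic transport equations}, Ann. Inst.
H. Poincar\'e Anal. Non Lin\'eaire {\bf 26} (2009), 159--180.

\bibitem{Cu} M.~Cullen, \emph{A Mathematical Theory of Large-Scale
Atmosphere/Ocean Flow}, Imperial College Press, 2006.

\bibitem{F} A.~Figalli, \emph{The Monge--Amp\`ere Equation and Its
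Applications}, European Mathematical Society, 2017.

\bibitem{H} B.~Hoskins, \emph{The geostrophic momentum approximation and
the semi-geostrophic equations}, J. Atmos. Sci. {\bf 32} (1975), 233--242.

\bibitem{KNV} A.~Kiselev, F.~Nazarov and A.~Volberg, \emph{Global
well-posedness for the critical 2D dissipative quasi-geostrophic equation},
Invent. Math. {\bf 167} (2007), 445--453.

\bibitem{Le} N.~Q.~Le, \emph{H\"older regularity of the 2D dual
semigeostrophic equations via analysis of linearized Monge--Amp\`ere
equations}, Comm. Math. Phys. {\bf 360} (2018), 271--305.

\bibitem{Lo} G.~Loeper, \emph{A fully nonlinear version of the
incompressible Euler equations: the semigeostrophic system}, SIAM J. Math.
Anal. {\bf 38} (2006), 795--823.

\bibitem{N} J.~Nash, \emph{Continuity of solutions of parabolic and
elliptic equations}, Amer. J. Math. {\bf 80} (1958), 931--954.

\bibitem{S} L.~Silvestre, \emph{H\"older estimates for advection
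fractional-diffusion equations}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)
{\bf 11} (2012), 843--855.

\bibitem{SVZ} L.~Silvestre, V.~Vicol and A.~Zlato\v s, \emph{On the loss of
continuity for super-critical drift-diffusion equations}, Arch. Ration.
Mech. Anal. {\bf 207} (2013), 845--877.

\bibitem{LW} L.~Wang, \emph{Interior H\"older regularity of the linearized
Monge--Amp\`ere equation}, arXiv:2405.13297.

\bibitem{WZ} L.~Wang and B.~Zhou, \emph{Interior $C^{1,\alpha}$ estimates
for the linearized Monge--Amp\`ere equation in two dimensions},
arXiv:2608.22180.

\bibitem{XW1} X.-J.~Wang, \emph{Some counterexamples to the regularity of
Monge--Amp\`ere equations}, Proc. Amer. Math. Soc. {\bf 123} (1995),
841--845.

\end{thebibliography}

\end{document}
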